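# Convex bodies with few barycentric cuts through every point

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hyperplane is *barycentric* at an interior point $p$ of a convex body $K\subseteq\mathbb R^n$ if $p$ is the barycenter of its intersection with $K$. A problem in the collection of Croft, Falconer and Guy asks whether some point always has $2^n-1$ barycentric hyperplanes. We show that the answer is negative in every dimension $n\ge4$.

The proposed number is too large by an exponential factor. We construct smooth convex bodies with at most $2^{n/2+o(n)}$ barycentric hyperplanes at every interior point, and a body in $\mathbb R^4$ with at most seven. The examples are stable under small smooth perturbations. Earlier constructions of bodies with few barycentric hyperplanes control only one distinguished point.

## 1 Introduction

**How many barycentric cuts?** Consider a convex body $K\subseteq \mathbb R^n$ and an interior point $p$. We call a hyperplane $h\ni p$ *barycentric at $p$* when the barycenter of $K\cap h$ equals $p$. Let $N(K)$ be the supremum, over all interior points $p$, of the number of hyperplanes barycentric at $p$.

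Grünbaum [Gr] asked in 1961 whether $N(K)\ge n+1$ for every $K$. A much stronger form of the question appears in the book of Croft, Falconer and Guy [CFG, A8]; see also [PTW, §5].

**Question 1.** *Is $N(K)\ge 2^n-1$ for every convex body $K\subseteq\mathbb R^n$?*

In the plane both questions ask for three chords with a common midpoint, and these always exist.

**Lower bounds, and examples for a single point.** Patáková, Tancer and Wagner [PTW] found a gap in Grünbaum's proposed solution of his question. They proved that for $n\geq 3$ the point of maximal depth has at least four barycentric hyperplanes. Jiao and Zhu [JZ] deduced that $N(K)\ge5$ for $n\ge3$. In special dimensions, Karasev [Ka] and Blagojević and Karasev [BK] obtained lower bounds linear in $n$.

In the opposite direction, there are bodies whose barycenter has only one barycentric hyperplane. This is due to Myroshnychenko, Tatarko and Yaskin [MTY] for $n\ge5$, and to Wang, Xiong and Yang [WXY] for $n\ge3$. Similarly, the point of maximal depth may have only four [JZ]. These examples exclude two natural choices of $p$ in Question 1. They give no upper bound on $N(K)$, which requires control of all points at once.

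**Few cuts through every point.** Our main result answers Question 1 negatively for all $n\ge4$.

**Theorem 2.** *For every $n\ge4$ there is a smooth, positively curved convex body $K\subseteq\mathbb R^n$ with*
$$N(K)\le\min\Big\{\,2^{n/2}(2n+3)^{2\sqrt n+3},\ \ 2^n-3\,\Big\}.$$
*For $n=4$ one can achieve $N(K)\le7$. The body can be chosen arbitrarily $C^\infty$-close to the unit ball, and all smooth bodies sufficiently $C^\infty$-close to $K$ satisfy the same bound.*

The theorem does not cover $n=3$, and it is compatible with Grünbaum's bound $n+1$. We do not know whether $\min_K N(K)$ is subexponential in $n$.

**From convex bodies to odd functions.** The *depth function* of $p$ is
$$\delta^p(v)=\operatorname{vol}\{x\in K:\langle x-p,v\rangle\ge0\}/\operatorname{vol}K,\qquad v\in S^{n-1}.$$
Its critical points are exactly the unit normals of the hyperplanes barycentric at $p$ [PTW]. Near the ball, a small change of $p$ changes $\delta^p$ approximately by a linear function.

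This suggests the following definition. Write $\ell_p=\langle p,\cdot\rangle$. For a smooth function $f$ on $S^{n-1}$, let $m(f)$ be the supremum over $p\in\mathbb R^n$ of the number of critical points of $f-\ell_p$. Critical points are counted with multiplicities, that is, with their Milnor numbers (see Section 2).

**Proposition 3.** *Let $n\ge3$, and let $f$ be a smooth odd function on $S^{n-1}$. Every $C^\infty$-neighborhood of the unit ball contains a nonempty open set of convex bodies $K$ with $N(K)\le m(f)/2$.*

The idea of realizing a prescribed odd function by a perturbed ball, through the hemispherical transform, is taken from [WXY] and [JZ]. Counting multiplicities is what makes the conclusion uniform in $p$.

Theorem 2 follows by applying Proposition 3 to the functions in the next three statements.

**Proposition 4.** *For every $n\ge3$ there is an odd polynomial $f$ on $S^{n-1}$ with*
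$$m(f)\le 2\cdot 2^{n/2}(2n+3)^{2\sqrt n+3}.$$

**Proposition 5.** *For every $n\ge4$ there is a cubic form $f$ on $S^{n-1}$ with $m(f)\le2^{n+1}-6$.*

**Proposition 6.** *There is a smooth odd function $f$ on $S^3$ with $m(f)\le14$.*

Proposition 4 is the core of the paper. We add the coordinates two at a time, as a complex variable $w$, by means of the function $\frac13\operatorname{Re}w^3$. (This function also occurs in [PTW, §5].) Its gradient $\bar w^2$ is two-to-one, so one expects each step to double the number of critical points.

There are two difficulties. First, the multiplicity at $w=0$ is four rather than two. A generic coupling between $w$ and the old variables ensures that at most $n$ of the old critical points pay this higher price simultaneously. Second, the spheres of the old variables shrink to points as $|w|$ grows. There we use the fact that the relevant singularities of a generic function have multiplicity only $e^{O(\sqrt n\log n)}$.

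**Relation to concurrent normals.** For odd $f$ and small $\varepsilon>0$, the function $1+\varepsilon f$ is the support function of a body of constant width. Its normal line with direction $\pm v$ passes through $\varepsilon p$ exactly when $v$ is a critical point of $f-\ell_p$. Hence Propositions 4–6 also give the following.

**Corollary 7.** *For $n\ge4$ there is a smooth body of constant width in $\mathbb R^n$ for which the number of normal lines through any point satisfies the bounds of Theorem 2.*

**Organization.** Section 2 collects facts about multiplicities. Propositions 3, 4, 5 and 6 are proved in the sections with the same numbers.

## 2 Counting zeros with multiplicities

**Preliminaries.** A *system* is a finite tuple $g$ of smooth functions on a manifold. It may have more equations than unknowns. Its *multiplicity* $\mu_x(g)$ at $x$ is the codimension, in the ring of formal power series, of the ideal generated by the Taylor series of its components. This number is independent of coordinates, and it is positive exactly at zeros of $g$.

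The *total multiplicity* on a set $Z$ is $\mu(g;Z)=\sum_{x\in Z}\mu_x(g)$. The multiplicity of a critical point $x$ of $f$ is $\mu_x(df)$.

We use three standard facts.

- **(A)** Suppose that forms of degree at most $D$ in $d$ variables have no common zero in $\mathbb C^d\setminus\{0\}$. Then they generate an ideal of codimension at most $D^d$. (Apply Bézout's theorem to $d$ general forms of degree $D$ in the ideal.)
- **(B)** The number $\mu_0(g)$ is at most the codimension of the ideal generated by the lowest-order forms of the components. For a polynomial system, the total multiplicity is at most the codimension of the ideal generated by the top-degree forms.
- **(C)** Suppose that the ideal of $g(x,y)$ at $(x_0,y_0)$ contains a system $h(x)$ depending on $x$ only. Then
$$\mu_{(x_0,y_0)}(g)\le\mu_{x_0}(h)\cdot\mu_{y_0}\big(g(x_0,\cdot)\big).$$
(Filter by a composition series of the local algebra of $h$.)

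Convergence of functions always means $C^\infty$-convergence on compact sets. The next lemma is classical. We include a proof because we need it for overdetermined smooth systems.

**Lemma 8.** *If $g^i\to g$ and $Z$ is compact, then $\mu(g^i;Z)\le\mu(g;Z)$ for all large $i$.*

*Proof.* By compactness, it suffices to show the following: a point $x$ with $\mu=\mu_x(g)<\infty$ has a neighborhood $U$ such that $\mu(g^i;U)\le\mu$ for large $i$. Suppose not, and work in a coordinate cube centered at $x=0$.

Along a subsequence, there are ideals $I_i$ of smooth functions which contain $g^i$, have finite codimension greater than $\mu$, and are supported at points tending to $0$. By enlarging $I_i$, we make its codimension exactly $\mu+1$.

Let $\chi_{i,s}$ be the characteristic polynomial of multiplication by the coordinate $x_s$ modulo $I_i$. It has degree $\mu+1$, its roots are real and tend to $0$, and $\chi_{i,s}(x_s)\in I_i$.

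Let $P$ be the space of polynomials of degree at most $\mu$ in each variable. Hermite interpolation at these roots, one variable at a time, gives a linear map $T_i$ onto $P$ with $h-T_ih\in I_i$ for all $h$. If $h_i\to h$, then $T_ih_i\to Th$, where $Th$ is the Taylor series of $h$ truncated to $P$.

The subspaces $I_i\cap P$ have codimension $\mu+1$ in $P$. A subsequence converges to a subspace $W$ of the same codimension. For any polynomials $a_j$,
$$T\Big(\sum a_jg_j\Big)=\lim_i T_i\Big(\sum a_jg^i_j\Big)\in W.$$
These truncations form a subspace of codimension at most $\mu$ in $P$, a contradiction. ∎

**Critical points on slices.** Write $y\wedge z$ for the tuple of all $y_sz_t-y_tz_s$. For $\rho>0$, the zeros of the system
$$\big(|y|^2-\rho^2,\ y\wedge\nabla G\big)$$
are the critical points of $G$ on the sphere of radius $\rho$, with the same multiplicities. We shall also use this system when $\rho=0$. For all $\rho\ge0$ and $e\ne0$,
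$$\mu\big(|y|^2-\rho^2,\ y\wedge e;\ \mathbb R^k\big)=2.\tag{1}$$

Let $H$ be a smooth function on $\mathbb R^n=\mathbb R^{n-k}\times\mathbb R^k$, with points written as $(x,y)$. Set
$$m_k(H)=\sup_{|x|\le1,\ q\in\mathbb R^k}\mu\Big(|y|^2+|x|^2-1,\ \ y\wedge\big(\nabla_yH(x,y)-q\big);\ \mathbb R^k\Big),$$
where $y$ is the unknown. Then $m_k(H)\ge2$ and $m_n(H)=m(H|_{S^{n-1}})$.

**Lemma 9.** *If $H_i\to H$, then $m_k(H_i)\le m_k(H)$ for all large $i$. The same holds for $m$ and functions on the sphere.*

*Proof.* Otherwise, choose witnesses $x_i,q_i$ and pass to a subsequence along which $x_i$ converges. If $q_i$ has a convergent subsequence, Lemma 8 gives a contradiction. If $|q_i|\to\infty$, divide the wedge equations by $|q_i|$ and use Lemma 8 with (1). For the last claim, extend the functions to $\mathbb R^n$ and take $k=n$. ∎

## 3 The depth function of a perturbed ball

*Proof of Proposition 3.* The hemispherical transform
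$$g\mapsto\int_{\{\theta\in S^{n-1}:\,\langle\theta,\cdot\rangle\ge0\}}g(\theta)\,d\theta$$
is a bijection on smooth odd functions; see [Ru] or [WXY]. Let $g$ be the preimage of $f$.

We claim that the body with radial function $1+\varepsilon g'$ satisfies $N\le m(f)/2$ whenever $\varepsilon>0$ is small and $g'$ is close to $g$. Such bodies are convex and positively curved, so the claim proves the proposition.

Suppose that the claim fails. Then there are $\varepsilon_i\to0$, $g_i\to g$, corresponding bodies $K_i$, and points $p_i\to p$ with more than $m(f)/2$ barycentric hyperplanes each.

*Case 1: $|p|\le1/2$.* Put $V_i(v,t)=\operatorname{vol}\{x\in K_i:\langle x,v\rangle\ge t\}$. For $|t|\le3/4$ the cutting hyperplane is transverse to the boundary. The volume of the cap is therefore smooth in $(\varepsilon,v,t)$, and it depends continuously on $g'$ together with all its derivatives. Hence
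$$V_i(v,t)=W(t)+\varepsilon_iR_i(v,t),\qquad R_i\to R,\qquad R(v,0)=f(v),$$
where $W$ is the cap volume of the unit ball. Note that $W'<0$.

Up to an additive and a multiplicative constant, the depth function of $p_i$ is
$$\frac{V_i(v,\langle p_i,v\rangle)-W(0)}{\max(\varepsilon_i,|p_i|)}.$$
If $p\ne0$, the limit has the same critical points as $W(\langle p,v\rangle)$, namely two nondegenerate ones. If $p=0$, a subsequence converges to $\gamma f+W'(0)\ell_e$ with $\max(\gamma,|e|)=1$.

In both situations, Lemma 8 shows that the depth function has at most $m(f)$ critical points for large $i$. Each barycentric hyperplane gives two of them, so we have a contradiction.

*Case 2: $|p|>1/2$.* For $|t|\le1/4$, the barycenter of $K_i\cap\{\langle x,v\rangle=t\}$ tends to $tv$ uniformly. Thus, for large $i$, every critical point $v$ of $\delta^{p_i}$ satisfies $|\langle p_i,v\rangle|>1/4$.

Consider one with $\langle p_i,v\rangle>1/4$. The outer unit normal $\mathbf n(z)$ of $K_i$ is uniformly close to $z$. Hence $\langle\mathbf n,v\rangle>0$ along the boundary of the section.

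Choose coordinates $(\hat x,x_n)$ in which $p_i=0$ and $v=e_n$. Let
$$\varphi(y)=\operatorname{vol}\{x\in K_i:x_n\ge\langle y,\hat x\rangle\},\qquad \Omega_y=\{\hat x:(\hat x,\langle y,\hat x\rangle)\in K_i\}.$$
As computed in [PTW, §3], $\nabla\varphi(y)=-\int_{\Omega_y}\hat x\,d\hat x$. When $y$ leaves $0$ with velocity $\xi$, the boundary of $\Omega_y$ moves outward with normal velocity $-\langle\xi,\hat x\rangle\,\mathbf n_n/|\hat{\mathbf n}|$. Therefore
$$D^2\varphi(0)(\xi,\xi)=\int_{\partial\Omega_0}\langle\xi,\hat x\rangle^2\,\frac{\mathbf n_n}{|\hat{\mathbf n}|}>0\qquad(\xi\ne0).$$
So $v$ is a nondegenerate local minimum, and $-v$ is a nondegenerate local maximum.

Since $n\ge3$, it follows that $\delta^{p_i}$ is a Morse function without critical points of index one. The sphere is connected, so there is only one local minimum. Thus $p_i$ has exactly one barycentric hyperplane, again a contradiction. ∎

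## 4 Two more dimensions for a factor of two

In this section we prove Proposition 4. Fix $n\ge3$ and put
$$D=2n+3,\qquad\kappa=\lceil2\sqrt n\rceil,\qquad L=nD^\kappa,\qquad E=(2n+16)L.$$

**Generic singularities.** For a power series $G(y)$ in $d\le n$ variables, consider
$$\mu(G)=\mu_0(\nabla G),\qquad\nu(G)=\mu_0\big(|y|^2,\ y\wedge\nabla G\big).$$
The second number is the colength that appears in the Lê–Greuel formula. The next lemma is in the spirit of Pukhlikov's bound [Pu] for the Gabrielov–Khovanskii problem on square systems.

**Lemma 10.** *Each of the conditions $\mu(G)>L$ and $\nu(G)>L$ defines an algebraic set of codimension greater than $2n$ in the space of $(L+1)$-jets.*

*Proof.* Let $\mathfrak m$ be the maximal ideal. By Nakayama's lemma, an ideal $I$ has codimension greater than $L$ if and only if $I+\mathfrak m^{L+1}$ does. For our ideals, this is a determinantal condition on the $(L+1)$-jet of $G$.

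If $\nabla G(0)\ne0$, then $\mu(G)=0$ and $\nu(G)\le2$. So, ignoring the constant term, let $G=Q+P$, where $Q$ is a real quadratic form and $P$ has order at least three.

The forms $Q$ with an eigenvalue of multiplicity greater than $\kappa$, if there are any, have codimension $\binom{\kappa+2}2-1>2n$. Fix any other $Q$, and diagonalize it orthogonally. Fix also one of the two conditions. It suffices to prove that the set $B$ of complex jets $P$ for which $Q+P$ satisfies it has codimension greater than $2n$. Here $|y|^2$ stands for $\sum y_s^2$.

The set $B$ is invariant under $P(y)\mapsto t^{-2}P(ty)$, so each of its irreducible components contains $0$. It is therefore enough to find a linear space of dimension $2n+1$ that meets $B$ at most in $0$. We take the space of all
$$P(y)=\sum_sc_s\,\pi(y_s),\qquad c_s=2^{-sD},\qquad \pi(t)\in\operatorname{span}(t^3,\dots,t^D).$$

Let $\pi\ne0$ have order $e$. Up to constants, the lowest-order form of $\partial_sG$ is $y_s$ or $y_s^{e-1}$, and the latter occurs at most $\kappa$ times. So $\mu(G)\le D^\kappa$.

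For $\nu(G)$, the lowest-order forms are $|y|^2$ and, up to constants,
$$\begin{cases}y_sy_t&\text{if $s,t$ belong to different eigenvalues of }Q,\\ y_sy_t\,(c_ty_t^{e-2}-c_sy_s^{e-2})&\text{if they belong to the same eigenvalue.}\end{cases}$$
The quotient by these forms is the sum of the images of at most $n$ polynomial rings $\mathbb C[y_S]$, one for each eigenspace. Here $S$ is the set of coordinates of the eigenspace. In such an image, the forms of the second kind vanish, and so do the forms $y_s|y_S|^2$ for $s\in S$.

These forms have no nonzero common zero $y_S$. Indeed, $c_sy_s^{e-2}$ would be constant on the support of $y_S$. The moduli of the nonzero numbers $y_s^2$ would then grow with ratio at least four, so their sum could not vanish. By (A) and (B), $\nu(G)\le nD^\kappa=L$. ∎

From now on let $1\le k\le n-2$, and write points of $\mathbb R^n$ as
$$(x,w,y)\in\mathbb R^{n-k-2}\times\mathbb R^2\times\mathbb R^k.$$
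We identify $\mathbb R^2$ with $\mathbb C$.

**Lemma 11.** *Every odd polynomial on $\mathbb R^n$ is a limit of odd polynomials $H$ with the following properties.*

1. *If $|x|^2+|w|^2=1$ and $q\in\mathbb R^k$, then $\nu\big(H(x,w,\cdot)-\ell_q\big)\le L$.*
2. *Let $|x|<1$, $q\in\mathbb R^k$ and $c\in\mathbb R^2$. Consider the critical points $y$ of $H(x,0,\cdot)-\ell_q$ on the sphere $|y|^2=1-|x|^2$. Those with $\nabla_wH(x,0,y)=c$ have total multiplicity at most $nL$.*

*Proof.* We work in the space of odd polynomials of bounded, sufficiently large degree. In this space, we can prescribe the $(L+1)$-jets at any $n$ distinct and pairwise non-antipodal points of $S^{n-1}$. All sets below are semialgebraic. Thus a condition of codimension greater than $j$ that depends on $j$ parameters is avoided, for all parameter values, by a generic $H$.

In (1), the parameters $(x,w,q)$ range over a set of dimension $n-1$. So Lemma 10 gives (1).

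In (2), the triples $(x,y,q)$ range over a set of dimension less than $2n$. By Lemma 10, for generic $H$ all the critical points in question have multiplicity at most $L$.

Now suppose that $y_1,\dots,y_j$ are such critical points with the same value $c$, no two of them equal or opposite, where $j=\lfloor n/2\rfloor+1$. This imposes $j(k+1)$ independent affine conditions on $H$. The data $(x,q,c,y_1,\dots,y_j)$ depend on only $n+j(k-1)<j(k+1)$ parameters. For generic $H$ there are therefore at most $n$ critical points with a given $c$. ∎

**The inductive step.**

**Lemma 12.** *If some odd polynomial $H$ has $m_k(H)\le M$, then some odd polynomial $F$ has $m_{k+2}(F)\le2M+E$.*

*Proof.* By Lemma 9, we may assume that $H$ has the two properties of Lemma 11. We show that
$$F=\tfrac13\operatorname{Re}w^3+\varepsilon H$$
works for small $\varepsilon>0$.

Otherwise there are $\varepsilon_i\to0$, points $x_i$ with $\rho_i^2:=1-|x_i|^2\ge0$, and vectors $(a_i,b_i)\in\mathbb R^2\times\mathbb R^k$ for which the following system in $(w,y)$ has total multiplicity greater than $2M+E$:
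$$|w|^2+|y|^2-\rho_i^2,\tag{2}$$
$$w\wedge(\bar w^2-a_i+\varepsilon_i\nabla_wH),\tag{3}$$
$$y_s(\bar w^2-a_i+\varepsilon_i\nabla_wH)-(\varepsilon_i\partial_{y_s}H-b_{i,s})\,w\qquad(1\le s\le k),\tag{4}$$
$$y\wedge(\varepsilon_i\nabla_yH-b_i).\tag{5}$$
The derivatives of $H$ are taken at $(x_i,w,y)$. All zeros lie in the closed unit ball. We pass to subsequences freely and reach a contradiction through Lemma 8.

We may assume $x_i\to x$ and $\rho_i\to\rho\ge0$. If $(a_i,b_i)$ is unbounded, the rescaled system tends to one of the form (1), which has total multiplicity two. So let $(a_i,b_i)\to(a,b)$.

Put $q_i=b_i/\varepsilon_i$. If $q_i\to q$, divide (5) by $\varepsilon_i$. If $|q_i|\to\infty$, divide it by $|b_i|$. Up to sign, the limit of (5) is, respectively,
$$y\wedge(\nabla_yH(x,w,y)-q)\qquad\text{or}\qquad y\wedge e,\quad e=\lim b_i/|b_i|.\tag{6}$$
The hypothesis on $H$, Lemma 11(1) and formula (1) give the following in both cases.

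> $(*)$ For fixed $w$, the limits of (2) and (5) have total multiplicity at most $M$ in $y$. If $|w|=\rho$, it is at most $L$.

*Case 1: $b\ne0$.* Here (6) says that $y=te$ for a scalar $t$. The other limit equations become
$$|w|^2+t^2-\rho^2,\qquad w\wedge(\bar w^2-a),\qquad t(\bar w^2-a)+|b|w.$$
Up to sign, their top-degree forms are $|w|^2+t^2$, $\operatorname{Im}w^3$ and the two components of $t\bar w^2$. Regarding $w$ and $\bar w$ as independent variables, we see that these have no nonzero common complex zero. By (A) and (B), the total multiplicity is at most $27\le E$.

*Case 2: $b=0$.* Multiply the limit of (4) by $y_s$, sum over $s$, and use the limit of (2). We find that the limit ideal contains
$$w\wedge(\bar w^2-a),\qquad(\rho^2-|w|^2)(\bar w^2-a).\tag{7}$$
This system involves only $w$. Its top-degree forms $\operatorname{Im}w^3$ and $|w|^2\bar w^2$ have no nonzero common complex zero, so its total multiplicity is at most $16$. By (C) and $(*)$, the zeros of the limit system with $|w|=\rho$ contribute at most $16L$.

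At a zero with $|w|<\rho$, the ideal contains $\bar w^2-a$ by (7). Three situations are now immediate from (C).

- If $\rho=0$, there are no such zeros.
- If $a\ne0$, then $\bar w^2-a$ has two simple zeros, and the contribution is at most $2M$.
- If $a=0$ and $|q_i|\to\infty$, the contribution is at most $4\cdot2\le 2nL$.

In each of them, the total is at most $2M+E$.

It remains to treat $a=0$, $\rho>0$ and $q_i\to q$. By what we have shown, the region $|w|\ge\rho/2$ contributes at most $16L$ for large $i$.

In the region $|w|\le\rho/2$, use coordinates $(w,\eta)$ on the sphere (2), where $\eta\in S^{k-1}$ and $y=(\rho_i^2-|w|^2)^{1/2}\eta$. The functions
$$G_i(w,\eta)=H(x_i,w,y)-\langle q_i,y\rangle$$
converge to a function $G$, and $\nabla_wG(0,\eta)=\nabla_wH(x,0,\rho\eta)$. In these coordinates, our system is equivalent to
$$\bar w^2-a_i+\varepsilon_i\nabla_wG_i,\qquad d_\eta G_i.$$

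Put $\sigma_i=\max(\varepsilon_i,|a_i|)^{1/2}$, so that $\sigma_i\to0$. All zeros in this region satisfy $|w|\le C\sigma_i$ with a constant $C$. Substitute $w=\sigma_iv$ and divide the first equation by $\sigma_i^2$. On the compact set $\{|v|\le C\}\times S^{k-1}$, we obtain the limit system
$$\bar v^2-\alpha+\gamma\,\nabla_wH(x,0,\rho\eta),\qquad d_\eta G(0,\eta),$$
where $\max(|\alpha|,\gamma)=1$.

The second equation involves only $\eta$, and its total multiplicity is at most $M$. For fixed $\eta$, the first equation has total multiplicity two in $v$, unless
$$\gamma\,\nabla_wH(x,0,\rho\eta)=\alpha,$$
in which case it has multiplicity four. This exception is impossible for $\gamma=0$. For $\gamma>0$, the exceptional zeros $\eta$ have total multiplicity at most $nL$ by Lemma 11(2).

By (C), the region $|w|\le\rho/2$ contributes at most $2M+2nL$. The two regions together contribute at most $2M+E$, which is the required contradiction. ∎

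*Proof of Proposition 4.* For odd $n$, start with $k=1$ and $H=0$, so that $m_1(H)=2$. For even $n$, start with $k=2$ and $H=\operatorname{Re}y^3$. Then $m_2(H)\le9$ by (A) and (B).

Each application of Lemma 12 at most doubles $M+E$. After at most $n/2$ applications we obtain an odd polynomial $f$ with
$$m(f)\le2^{n/2}(9+E)\le2\cdot2^{n/2}D^{\kappa+2}.$$
Since $\kappa+2\le2\sqrt n+3$, this is the required bound. ∎

## 5 Cubics with non-real critical points

Proposition 4 answers Question 1 for large $n$. To cover every $n\geq4$ we use cubic forms. A general cubic form has $2^n-1$ complex eigendirections [CS], and some of the corresponding critical points are lost at infinity when an eigenvector is isotropic; see, for example, [So]. We use two isotropic eigenvectors, chosen so that no real linear perturbation makes both of them non-isolated solutions.

*Proof of Proposition 5.* Write $u\cdot u=\sum u_s^2$, also for complex $u$. For a real cubic form $F$ and $p\in\mathbb R^n$, consider the $n+1$ quadrics
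$$\nabla F(u)-\lambda u=z^2p,\qquad u\cdot u=z^2\tag{8}$$
in $\mathbb CP^{n+1}$, with coordinates $(u:\lambda:z)$. The real solutions with $z=1$ are the critical points of $F-\ell_p$ on the sphere, with the same multiplicities.

The point $o=(0:1:0)$ is an isolated solution of multiplicity two. Indeed, in the chart $\lambda=1$, the first $n$ equations determine $u=O(z^2)$ as a function of $z$ near $o$.

Call $F$ *general* if $o$ is the only solution with $z=0$. This condition is independent of $p$, it is Zariski open, and it holds for $\sum u_s^3$. For general $F$, the solution set of (8) is finite, because a curve of solutions would meet $z=0$. By Bézout's theorem, the solutions with $z=1$ have total multiplicity $2^{n+1}-2$.

A non-real solution with $z=1$ gives four of them, namely $\pm(u,\lambda)$ and their conjugates. They are distinct because $u$ cannot be purely imaginary. In that case the real solutions have total multiplicity at most $2^{n+1}-6$.

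Now consider
$$F_0=u_1(u_1^2+u_2^2)+u_3(u_3^2+u_4^2).$$
For every $p$, system (8) for $F_0$ has the non-real solutions
$$\xi_1=(e_1+ie_2:2:0),\qquad\xi_3=(e_3+ie_4:2:0).$$

We claim that $\xi_1$ is isolated unless $p=e_1$. Write $u=(w,y)$ with $w=(u_1,u_2)$, split $p=(a,b)$ accordingly, and use the chart $u_1=1$. For solutions tending to $\xi_1$, the $y$-equations give
$$y=-\tfrac12z^2\,(b+o(1)).$$
The $w$-equation reads $(w\cdot w)e_1+(2-\lambda)w=z^2a$. Wedge it with $w$ and use $w\cdot w=z^2-y\cdot y$ to get
$$z^2\,w\wedge(e_1-a)=(y\cdot y)\,w\wedge e_1.$$

Suppose that $z\ne0$ along a sequence of solutions tending to $\xi_1$. Dividing by $z^2$ gives $(1,i)\wedge(e_1-a)=0$. Since $a$ is real, $a=e_1$. Then $y\cdot y=0$, which gives $b\cdot b=0$, and so $p=e_1$.

Thus, for $p\ne e_1$, all solutions near $\xi_1$ have $z=0$. This forces $y=0$, $w=(1,i)$ and $\lambda=2$, proving the claim. Symmetrically, $\xi_3$ is isolated unless $p=e_3$.

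So for every real $p$, system (8) for $F_0$ has an isolated non-real solution. Isolated solutions of square holomorphic systems persist under perturbation.

Choose $R$ such that $F-\ell_p$ has just two critical points, both nondegenerate, whenever $|p|\ge R$ and $F$ is near $F_0$. By compactness, if $F$ is sufficiently near $F_0$, then (8) has a non-real solution for every $|p|\le R$. If $F$ is also general, this solution has $z\ne0$. Hence $m(F)\le2^{n+1}-6$. ∎

## 6 Seven cuts in dimension four

We view $S^3$ as the unit sphere of $\mathbb C^2$, with coordinates $(w,y)$, and perturb
$$F_0=\tfrac12\operatorname{Re}(\bar wy^2).$$
This function is invariant under $(w,y)\mapsto(e^{2i\phi}w,e^{i\phi}y)$. For $p=(a,b)$, the critical points of $F_0-\ell_p$ are given by
$$\tfrac12y^2-\lambda w=a,\qquad w\bar y-\lambda y=b,\qquad|w|^2+|y|^2=1.\tag{9}$$

**Lemma 13.** *For $p\ne0$, the critical points of $F_0-\ell_p$ have total multiplicity at most ten.*

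*Proof.* By symmetry, assume that $a\ge0$ is real. Write (9) as five real equations, and allow complex values of the five real unknowns.

If $\lambda=0$, then $a\ne0$, since otherwise $y=0$ and $b=0$. There are then finitely many choices of $y$, and each determines $w$. For generic $p$, none of them lies on the sphere.

If $\lambda\ne0$, then $w$ is determined by $y$ and $\lambda$. Put $\Lambda=\lambda^2$ and $\zeta=|y|^2/2-\Lambda$. Eliminating $w$ gives
$$(\zeta-a)y_1=\lambda b_1,\qquad(\zeta+a)y_2=\lambda b_2,\tag{10}$$
$$3\Lambda^2+(2\zeta-1)\Lambda+\lambda\langle b,y\rangle+a^2-\zeta^2=0.\tag{11}$$

Suppose that $\zeta=a$. Then $b_1=0$, $a\ne0$ and $y_2=\lambda b_2/(2a)$. Equation (11) leaves finitely many values of $\Lambda$, and $|y|^2=2(\zeta+\Lambda)$ leaves finitely many values of $y_1$. The case $\zeta=-a$ is analogous. Neither occurs for generic $p$.

For $\zeta\ne\pm a$, put
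$$R=\frac{b_1^2}{(\zeta-a)^2}+\frac{b_2^2}{(\zeta+a)^2},\qquad S=\frac{b_1^2}{\zeta-a}+\frac{b_2^2}{\zeta+a}.$$
Then $\Lambda(R-2)=2\zeta$ and $\lambda\langle b,y\rangle=\Lambda S$. Multiplying (11) by $(R-2)^2$, we get
$$12\zeta^2+2\zeta(2\zeta+S-1)(R-2)+(a^2-\zeta^2)(R-2)^2=0.$$
The left side is $4\zeta+O(1)$ at infinity, so it has finitely many zeros. By (10) and (11), each gives finitely many solutions. Thus (9) has finitely many complex solutions for every real $p\ne0$.

For $a\ne0$, the third-order poles at $\pm a$ cancel, so there are at most five zeros $\zeta$. For generic $p$ we have $R(0)\ne2$, and then $\zeta$ determines $\Lambda$. So generically there are at most ten solutions. Finally, an isolated solution of multiplicity $\mu$ splits into $\mu$ complex solutions under a generic small change of $p$. ∎

*Proof of Proposition 6.* The critical set of $F_0$ consists of the three circles
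$$C_0=\{(e^{i\theta},0)\},\qquad C_+=\Big\{\tfrac1{\sqrt3}\big(e^{2i\phi},\sqrt2\,e^{i\phi}\big)\Big\},\qquad C_-=-C_+.$$
The Hessian is nondegenerate in the directions normal to each of them. For $C_0$ this is immediate. For $C_\pm$, write $F_0=\frac12|w|(1-|w|^2)\cos(\arg y^2-\arg w)$.

Recall that a nonconstant trigonometric polynomial of degree $j$ has at most $2j$ critical points, counted with multiplicities. By Lemma 9, we can fix $\eta>0$ so small that $h=\cos3\theta+\eta\cos5\theta$ satisfies $m(h)\le6$ on the circle. Fix $r$ such that $h-\ell_q$ has just two critical points, both nondegenerate, for $|q|\ge r$.

Let $A$ be a large constant, and choose a smooth odd function $H$ on $S^3$ with
$$H|_{C_0}=h+A\cos\theta,\qquad H|_{C_+}=\cos3\phi.$$
We show that $m(F_0+\varepsilon H)\le14$ for small $\varepsilon>0$.

Otherwise, take a sequence of pairs $(\varepsilon,p)$ violating this bound, with $\varepsilon\to0$. We omit indices and pass to subsequences freely. By Lemmas 8 and 13 and formula (1), we have $p=(a,b)\to0$. Put $\sigma=\max(\varepsilon,|a|,|b|)$, and let $(\varepsilon,a,b)/\sigma\to(\hat\varepsilon,\hat a,\hat b)$.

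All critical points lie near the three circles. Near each circle $C$, solve the equations in the normal directions by the implicit function theorem. This leaves a reduced function on $C$ with the same critical points and multiplicities. Up to a constant, it equals $(\varepsilon H-\ell_p)|_C+O(\sigma^2)$. We divide it by $\sigma$ and apply Lemma 8. By oddness, $C_+$ and $C_-$ contribute equally.

*Case 1: $\hat\varepsilon>0$.* Rescale so that $\hat\varepsilon=1$. If $|\hat a-A|\ge r$, the three circles contribute at most $2+6+6$.

Otherwise $C_0$ contributes at most six. On $C_+$, the limit function divided by $A$ is a first harmonic plus a function within $O(1/A)$ of $-\cos(2\phi)/\sqrt3$. For large $A$, Lemma 9 bounds its contribution by four. The total is at most $6+4+4$.

*Case 2: $\hat\varepsilon=0$ and $\hat a\ne0$.* The total is at most $2+4+4$.

*Case 3: $\hat\varepsilon=\hat a=0$.* The circles $C_\pm$ contribute two each. It remains to bound the contribution of $C_0$ by ten. The reduced function there is $g_0+\varepsilon(H|_{C_0}+o(1))$, where $g_0$ is the reduced function for $\varepsilon=0$.

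To compute $g_0(\theta)$, write $w=te^{i\theta}$ and put
$$\alpha=\operatorname{Re}(ae^{-i\theta}),\qquad B=\tfrac12\operatorname{Re}(b^2e^{-i\theta}).$$
Eliminating $y$ from the Lagrange function shows that $g_0(\theta)$ is the critical value, near $(t,\lambda)=(1,0)$, of
$$-\frac{Bt+\lambda|b|^2/2}{t^2-\lambda^2}-\alpha t-\frac\lambda2(t^2-1).$$
This value is an analytic function of $(\alpha,B,|b|^2)$, with linear part $-\alpha-B$. Its terms of order at most three that do not involve $|b|^2$ are
$$-\alpha-B-B(B-\alpha)^2.$$

Let $s=\max(|a|,|b|^2)>0$. Then $g_0$ is a trigonometric polynomial of degree at most three, plus $O(s^4)$. If $|a+b^2/2|/s$ stays away from zero, the first harmonic has exact order $s$. If this ratio tends to zero, the third harmonic is that of $-4B^3+o(s^3)$, and it has exact order $s^3$.

In either case there are numbers $\tau>0$ such that, modulo constants, $g_0/\tau$ tends to a nonconstant trigonometric polynomial of degree at most three. Divide the reduced function by $\max(\tau,\varepsilon)$. The limit has degree at most five, and it is nonconstant because $H|_{C_0}$ has a nonzero fifth harmonic. Thus $C_0$ contributes at most ten.

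In every case the total is at most fourteen, a contradiction. ∎

## References

[BK] P. V. M. Blagojević and R. Karasev, *Local multiplicity of continuous maps between manifolds*, arXiv:1603.06723.

[CS] D. Cartwright and B. Sturmfels, *The number of eigenvalues of a tensor*, Linear Algebra Appl. 438 (2013), 942–952.

[CFG] H. T. Croft, K. J. Falconer and R. K. Guy, *Unsolved Problems in Geometry*, Springer, 1991.

[Gr] B. Grünbaum, *On some properties of convex sets*, Colloq. Math. 8 (1961), 39–42.

[JZ] X. Jiao and H. Zhu, *Barycentric cuts at maximal depth and a five-cut theorem*, arXiv:2608.01721.

[Ka] R. N. Karasev, *Geometric coincidence results from multiplicity of continuous maps*, arXiv:1106.6176.

[MTY] S. Myroshnychenko, K. Tatarko and V. Yaskin, *Answers to questions of Grünbaum and Loewner*, arXiv:2404.15188.

[PTW] Z. Patáková, M. Tancer and U. Wagner, *Barycentric cuts through a convex body*, Discrete Comput. Geom. 68 (2022), 1133–1154; arXiv:2003.13536.

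[Pu] A. V. Pukhlikov, *On the multiplicity of solutions of a system of algebraic equations*, arXiv:1205.1995.

[Ru] B. Rubin, *Inversion and characterization of the hemispherical transform*, J. Anal. Math. 77 (1999), 105–128.

[So] L. Sodomaco, *The product of the eigenvalues of a symmetric tensor*, arXiv:1802.10173.

[WXY] S. Wang, G. Xiong and K. Yang, *A complete solution to the Grünbaum–Loewner centroid problems*, arXiv:2606.19865.
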